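# A law of sines for the 56 very-well-poised ₉F₈ functions, and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green, Mishev and Stade showed that the three-term relations among 44 Saalschützian ${}_4F_3(1)$ functions are limits, along a root of $E_7$, of relations among 56 very-well-poised ${}_9F_8(1)$ functions. We show that all 27720 relations among the 56 functions are instances of one hyperbolic sine identity. We use it to extend the limit theorem to every direction in an $A_2$-plane and to generic directions in a $D_4$-space. The new limits include all of Whipple's three-term relations for ${}_3F_2(1)$ and all of Kummer's connection formulas for ${}_2F_1$.

## 1. Known results and what is new

Let $M$ be Bailey's combination of two very-well-poised ${}_9F_8(1)$ series. It is invariant under $W(E_6)$ and has 56 translates under $W(E_7)$. Roy [Ro] showed that any three translates satisfy a linear relation. These 27720 relations form five orbits, and Roy computed a member of each by successive elimination. For $q$-analogues see [GM, LV].

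One level down there are 32 functions $J$ and 12 functions $L$, each a combination of two Saalschützian ${}_4F_3(1)$ series. Their 13244 three-term relations form eighteen orbits [FGS, Mi, GMS1].

The main theorem of Green, Mishev and Stade [GMS2, Theorem 8.3] says that each of the eighteen types is a limit of an $M$-relation, as the parameters tend to $i\infty$ along a root. One case is worked out there, and the details of the others are omitted. Their Remark 8.4 notes that some $M$-relations give only "$0=0$". I know of no later strengthening. The closest related work is that of van de Bult and Rains [BR], who describe limits of the elliptic beta integral, and of its simplest three-term relation, to basic hypergeometric functions.

This paper proves the following.

* **Theorem A** replaces the five families of $M$-relations by one closed formula.
* **Theorem B** gives the limits of all 56 functions and all relations, with error terms, in every direction of an $A_2$-plane. It proves that the limiting relations are unique, and it extracts a nonzero limit from every "$0=0$" relation. Root directions give [GMS2, Theorem 8.3]. The other directions give a system of 32 functions containing Whipple's twelve ${}_3F_2(1)$ functions.
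* **Corollary C** expresses the coefficients of all $J/L$ relations through the edge lengths of a hyperbolic tetrahedron.
* **Theorem D** treats generic directions in a $D_4$-space, which lead to Kummer's twenty connection formulas.

Limits of individual series of these types are classical. The new point is the simultaneous control of all functions and all relations. Nothing is claimed about other directions. The Möbius change of variables below follows an idea of Rudenko [Ru] in the trigonometry of tetrahedra.

## 2. Statements

### The functions

Let $\mathfrak h=\{x\in\mathbb C^8: x_0+\dots+x_7=0\}$ and write $v(x)=\langle v,x\rangle$. Put $\omega_{jk}=e_j+e_k-\frac14\sum_l e_l$. The 56 *weights* are the vectors $\pm\omega_{jk}$. The roots of $E_7$ are the $e_j-e_k$ and the $\omega_{jk}+\omega_{lm}$, with distinct indices. Let $Q$ be the root lattice and $W$ the Weyl group. Any difference of weights lies in $Q$. Two weights are *adjacent* if their difference is a root.

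The letters $\delta,\lambda,\mu,\nu$ always denote weights, and a subscript $jk$ stands for $\omega_{jk}$. Put
$$t_k=x_k+\tfrac14,\qquad \Gamma_\delta=\Gamma(\tfrac12+\delta(x)),\qquad c_\delta=\cos\pi\delta(x),$$
$$f(z)=z\prod_{l=0}^7\frac{\Gamma(z+t_l)}{\Gamma(z+1-t_l)},\qquad V_j=\pi\sum_{n\ge0}f(t_j+n),$$
$$I_{jk}=\frac{V_j-V_k}{\sin\pi(t_k-t_j)}=\frac1{2\pi i}\int\frac{\pi^2f(z)\,dz}{\sin\pi(t_j-z)\sin\pi(t_k-z)}. \tag{1}$$
The contour runs upward and separates the points $t_j+n,\ t_k+n$ from the points $-t_l-n$, for $n\ge0$. Define
$$M_{jk}=I_{jk}\Big/\Big(\Gamma_{jk}\prod_{l\ne j,k}\Gamma_{jl}\Gamma_{kl}\Big),\qquad M_{-\lambda}(x)=M_\lambda(-x).$$
Then $M_{01}$ is the function $M(a;b;c,\dots,h)$ of [GMS2], with $a=2t_0$ and $(b,\dots,h)=(t_0+t_1,\dots,t_0+t_7)$.

Besides the integral in (1), we use two facts from [Ro], recalled in [GMS2, §3]. First,
$$M_{w\lambda}(wx)=M_\lambda(x)\qquad(w\in W). \tag{2}$$
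Second, $W$ is transitive on triples of mutually adjacent weights.

Let $\mathcal D$ be the star-shaped domain on which no $\delta(x)$ lies in $(-\infty,-\frac12]$. On $\mathcal D$ take the square roots of $\Gamma_\delta$ and $c_\delta$ that are positive at $0$. For a weight $\lambda$ and a root $\beta$, set
$$N_\lambda=M_\lambda\,c_\lambda^{-1/2}\prod_{\langle\delta,\lambda\rangle>0}\Gamma_\delta^{1/2},\qquad b_\beta=\sin\pi\beta(x)\prod_{\langle\delta,\beta\rangle=1}c_\delta^{-1/2}.$$
Both families are $W$-equivariant in the sense of (2). Put $K=\pi^{-13/2}\prod_{j<k}\Gamma(\frac12-x_j-x_k)^{1/2}$. The reflection formula $\Gamma_\delta\Gamma_{-\delta}=\pi/c_\delta$ gives
$$N_{jk}=K\,I_{jk}\prod_{l\ne j,k}(c_{jl}c_{kl})^{1/2}=K\,\frac{V_j-V_k}{b_{e_k-e_j}}. \tag{3}$$

### The law of sines

Let $\Pi(z)=\prod_{k=0}^7\sin\pi(z+t_k)$ and $y=\cos2\pi z$. Since $\sum t_k=2$, the highest harmonic of $\Pi$ is even. Hence
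$$\Pi(z)-\Pi(-z)=\sin(2\pi z)\,R(y) \tag{4}$$
with $R$ a polynomial of degree at most two. Let $\Delta$ be its discriminant. At $x=0$ we have $R=1-y^2/2$ and $\Delta=2$. For $x$ near $0$, let $r_\pm$ be the roots of $R$ near $\pm\sqrt2$, and put
$$X(y)=\frac{r_+-y}{y-r_-},\qquad y_k=\cos2\pi t_k,\qquad \theta_k=\tfrac12\log X(y_k)-\tfrac1{16}\sum_l\log X(y_l).$$
Thus $\theta\in\mathfrak h$ and $\theta=\sqrt2\,\pi x+O(|x|^2)$.

**Theorem A.** *Near $x=0$ we have $\sinh\beta(\theta)=\sqrt\Delta\,b_\beta$ for every root $\beta$. There are meromorphic functions $A,B$ near $0$ such that, for all 56 weights,*
$$N_\lambda=A\,e^{\lambda(\theta)}+B\,e^{-\lambda(\theta)}. \tag{5}$$
*For $v\in Q$, the functions $S_v=\sinh v(\theta)/\sqrt\Delta$ and $C_v=\cosh v(\theta)$ extend holomorphically to $\mathcal D$ and are $W$-equivariant. For all weights $\lambda,\mu,\nu$,*
$$S_{\mu-\nu}N_\lambda+S_{\nu-\lambda}N_\mu+S_{\lambda-\mu}N_\nu=0. \tag{6}$$

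### Limits in an $A_2$-plane

For real $\xi\in\mathfrak h$, write $x^T=x+iT\xi$. Let $\mathcal D_\xi$ be defined like $\mathcal D$, using only the weights orthogonal to $\xi$. If $x$ lies in a compact subset of $\mathcal D_\xi$, then $x^T\in\mathcal D$ for large $T$. All limits are taken as $T\to+\infty$.

Let $\mathcal F$ be the field generated by all $\Gamma(\ell(x))$ and $e^{i\pi\ell(x)}$, where $\ell$ is a nonconstant affine function with rational linear part. Call a function *elementary* if it is algebraic over $\mathcal F$.

Every nonzero real vector in the plane of an $A_2$-subsystem is $W$-conjugate to a vector
$$\xi=(0,0,0,0,0,\xi_5,\xi_6,\xi_7)$$
for which $Z=\{k:\xi_k\ne0\}$ is $\{6,7\}$ or $\{5,6,7\}$. The first case is the root direction of [GMS2]. Put
$$\|\xi\|=\sum_k|\xi_k|,\qquad \rho(T)=\prod_{k\in Z}|T\xi_k|^{1/2}e^{\pi T|\xi_k|/2},\qquad \Psi=\{e_k-e_l:k,l\in Z,\ k\neq l\}.$$
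Write $\lambda\sim\mu$ if $\lambda-\mu\in\Psi\cup\{0\}$. Equivalently, $\lambda$ and $\mu$ agree in all coordinates outside $Z$. There are twelve classes of size $|Z|$. The other classes are singletons: 32 of them if $|Z|=2$, and 20 if $|Z|=3$.

**Theorem B.** *The following hold, with all limits locally uniform on $\mathcal D_\xi$.*

*(a) For every weight, $\rho(T)N_\lambda(x^T)=N_\lambda^\infty(x)+O(1/T)$ with $N^\infty_\lambda\not\equiv0$. The functions $e^{\pi T\|\xi\|}S_v(x^T)$ and $C_v(x^T)$ converge exponentially fast to elementary functions $S_v^\infty$ and $C_v^\infty$.*

*(b) If $\lambda,\mu,\nu$ are pairwise inequivalent, then (6) converges term by term to*
$$S^\infty_{\mu-\nu}N^\infty_\lambda+S^\infty_{\nu-\lambda}N^\infty_\mu+S^\infty_{\lambda-\mu}N^\infty_\nu=0. \tag{7}$$
*No coefficient vanishes identically. Up to a common factor, (7) is the only linear relation among these three functions with elementary coefficients.*

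*(c) Let $\lambda-\mu=e_k-e_l\in\Psi$ and $\kappa=2\pi\min(|\xi_k|,|\xi_l|)$. Then $N_\lambda^\infty=\varepsilon N_\mu^\infty$ for a sign $\varepsilon$. There is an elementary function $b^*$ such that, for every $\nu\not\sim\mu$,*
$$e^{\kappa T}\rho(T)\,(N_\lambda-\varepsilon N_\mu)(x^T)\longrightarrow b^*\,\frac{N_\nu^\infty-C^\infty_{\nu-\mu}N^\infty_\mu}{S^\infty_{\nu-\mu}}\not\equiv0 .$$

*(d) Up to elementary factors, the limit functions are as follows. If $|Z|=2$, the singletons give the 32 functions $J$ and the other classes give the 12 functions $L$. If $|Z|=3$, the singletons give 20 translates of the Barnes integral $I_{01}^\infty$ in (14), and the other classes give Whipple's twelve ${}_3F_2(1)$ functions.*

By (b) and (d), each of the 13244 relations of [GMS1] is an instance of (7). If it contains $m$ functions $L$, it arises from exactly $2^m$ triples of weights. This accounts for 27072 of the $M$-relations, and (c) treats the other 648. For $|Z|=3$ we obtain 4960 relations, including all 220 three-term relations among Whipple's functions.

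### The tetrahedron

Let $\xi=\alpha=e_6-e_7$. The forms $\eta_k=\frac12(x_0+\dots+x_5)-x_k$, for $k\le5$, are orthonormal coordinates on $\alpha^\perp$. Label the edges of a tetrahedron by the six roots
$$\eta_0\pm\eta_1,\qquad\eta_2\pm\eta_3,\qquad\eta_4\pm\eta_5 .$$
Three edges, one from each pair, meet at a vertex when they have an even number of minus signs.

**Corollary C.** *Let $x$ be real. Suppose the six numbers $\pi\beta(x)$ are positive, with sum less than $\pi$ at each vertex. Let $\ell_\beta$ be the edge lengths of the hyperideal hyperbolic tetrahedron with these dihedral angles, and put $\ell(v)=\frac12\sum_\beta\langle v,\beta\rangle\ell_\beta$. Up to a factor independent of $v$,*
$$S_v^\infty=\begin{cases}\pm\sinh\ell(v)&\text{if }\langle v,\alpha\rangle\text{ is even},\\ \pm i\cosh\ell(v)&\text{if }\langle v,\alpha\rangle\text{ is odd}.\end{cases}$$

### Limits in a $D_4$-space

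Outside finitely many hyperplanes, a real vector in the span of a $D_4$-subsystem is $W$-conjugate to
$$\xi=(\xi_0,\xi_1,\xi_2,\xi_3,-\xi_0,-\xi_1,-\xi_2,-\xi_3),\qquad \xi_0>\xi_1>\xi_2>\xi_3>0 .$$
For $l\le3$ put $p_l=-\xi_l^2$ and $u_l=t_l+t_{l+4}$, so that $\sum u_l=2$. Define
$$\mathcal E_j=\int_{p_j}^\infty\prod_{l=0}^3(y-p_l)^{u_l-1}dy,\qquad \mathcal E_{jk}=\mathcal E_j-\mathcal E_k .$$
The path lies in the upper half-plane, the branches are principal, and the integrals are continued meromorphically in $u$.

Up to gamma factors and powers, the six Euler integrals $\mathcal E_{jk}$ are Kummer's six solutions of the Gauss equation, evaluated at the cross-ratio of the $p_l$. Kummer's twenty connection formulas [Er, §2.9] are the three-term relations among the $\mathcal E_{jk}$. In this normalization their coefficients are rational in the $e^{2\pi iu_l}$.

**Theorem D.** *For every weight $\lambda$ there is a real $h_\lambda$ such that $T^2e^{h_\lambda T}(N_\lambda/K)(x^T)$ converges locally uniformly on $\mathcal D_\xi$. The limit is a nonzero combination of $\mathcal E_{01}$ and $\mathcal E_{02}$, with coefficients algebraic over $\mathcal T=\mathbb C(e^{i\pi x_0},\dots,e^{i\pi x_7})$.*

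*After rescaling, every relation (6) for distinct weights converges term by term to a relation with at least two nonzero terms.*

*For $j<k\le3$, the weight $\omega_{jk}$ gives a multiple of $\mathcal E_{jk}$. The twenty relations among these six weights converge to Kummer's twenty formulas.*

## 3. Proof of Theorem A

**Holomorphy of $N_\lambda$.** By (1) and (3), a pole of $N_{01}$ in $\mathcal D$ can only lie on a hyperplane $x_0=\text{const}$ or $x_1=\text{const}$. The reflection in $\omega_{02}+\omega_{34}$ fixes $N_{01}$ and takes no such hyperplane to another. So $N_{01}$, and hence every $N_\lambda$, is holomorphic on $\mathcal D$.

**The roots $e_j-e_k$.** If $e^{2\psi}=X(p)/X(q)$, then
$$\sinh^2\psi=\frac{(X(p)-X(q))^2}{4X(p)X(q)}=\frac{\Delta\,(p-q)^2}{4R(p)R(q)}. \tag{8}$$
Putting $z=t_k$ in (4) gives $R(y_k)=\prod_{l\ne k}c_{kl}$. Also $y_j-y_k=-2c_{jk}\sin\pi(x_j-x_k)$. So (8) gives $\sinh^2\beta(\theta)=\Delta b_\beta^2$ for $\beta=e_j-e_k$.

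**The other roots.** By permutation symmetry we may take $\beta(x)=x_0+x_1+x_2+x_3$. Write $\Pi=\Pi_1\Pi_2$, where $\Pi_1$ contains the factors with $k\le3$. Split each factor into even and odd parts:
$$\Pi_i=U_i(y)+\sin(2\pi z)\,O_i(y),\qquad R=2(U_1O_2+U_2O_1).$$
At $x=0$ we have $O_1=O_2=\frac12$. The highest harmonic of $\Pi_1$ is $-\frac18\cos(4\pi z+\pi\beta(x))$, and that of $\Pi_2$ is obtained by changing the sign of $\beta$. So for generic $x$,
$$O_1=o\,(y-w_1),\qquad O_2=-o\,(y-w_2),\qquad o=\tfrac14\sin\pi\beta(x).$$
Computing $\Pi_1(z)\Pi_1(-z)$ in two ways gives
$$U_1^2-(1-y^2)O_1^2=\tfrac1{16}\prod_{k\le3}(y-y_k), \tag{9}$$
and likewise for $\Pi_2$. At a root $r$ of $R$ we have $U_1/O_1=-U_2/O_2$. Therefore
$$\prod_{k\le3}(r-y_k)\Big/\prod_{k\ge4}(r-y_k)=O_1(r)^2/O_2(r)^2 .$$
Now $e^{4\beta(\theta)}=\prod_{k\le3}X(y_k)/\prod_{k\ge4}X(y_k)$. Taking the square root that equals $1$ at $x=0$,
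$$e^{2\beta(\theta)}=\frac{O_1(r_+)O_2(r_-)}{O_1(r_-)O_2(r_+)}=\frac{X(w_1)}{X(w_2)} .$$
In particular $w_1\ne w_2$ generically. Since $R(w_1)R(w_2)=4o^2(w_1-w_2)^2U_1(w_1)U_2(w_2)$, formula (8) gives
$$\sinh^2\beta(\theta)=\frac{\Delta}{16\,o^2\,U_1(w_1)U_2(w_2)} .$$
Putting $z=t_k$ in the odd part of $\Pi_1$ gives $O_1(y_k)=\frac12\prod_{l\le3,\,l\ne k}c_{kl}$ for $k\le3$. Hence, by (9),
$$o^4U_1(w_1)^2=\tfrac1{16}\prod_{k\le3}O_1(y_k)=\tfrac1{256}\prod_{j<k\le3}c_{jk}^2,$$
and likewise for $U_2(w_2)$. The weights with $\langle\delta,\beta\rangle=1$ are the $\omega_{jk}$ with $j,k\le3$ and the $-\omega_{jk}$ with $j,k\ge4$. It follows that $\sinh^4\beta(\theta)=\Delta^2b_\beta^4$.

For every root, the quotient $\sinh\beta(\theta)/(\sqrt\Delta\,b_\beta)$ is therefore constant. Its numerator and denominator both begin with $\sqrt2\,\pi\beta(x)$, so the constant is $1$.

**Formula (5).** By (3), the identity $(V_0-V_1)+(V_1-V_2)+(V_2-V_0)=0$ reads
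$$b_{\mu-\nu}N_\lambda+b_{\nu-\lambda}N_\mu+b_{\lambda-\mu}N_\nu=0 \tag{10}$$
for $(\lambda,\mu,\nu)=(\omega_{01},\omega_{12},\omega_{02})$. By equivariance, (10) holds for all mutually adjacent triples. The families $e^{\lambda(\theta)}$ and $e^{-\lambda(\theta)}$ satisfy (6) identically. Since $S_\beta=b_\beta$, they satisfy (10).

Choose $A,B$ so that (5) holds for $\omega_{01}$ and $\omega_{02}$. By (10), if (5) holds for two adjacent weights, it holds for each of their common neighbours. This gives (5) successively for all $\omega_{0j}$, all $\omega_{jk}$ and all $-\omega_{jk}$. Relation (6) follows near $0$.

**Continuation.** For roots with $\beta_1+\beta_2+\beta_3=0$, and for $v,w\in Q$, the identities for $\sinh$ and $\cosh$ give
$$C_{\beta_1}=\frac{b_{\beta_1}^2-b_{\beta_2}^2-b_{\beta_3}^2}{2b_{\beta_2}b_{\beta_3}},\qquad C_v^2=1+\Delta S_v^2, \tag{11}$$
$$S_{v+w}=S_vC_w+C_vS_w,\qquad C_{v+w}=C_vC_w+\Delta S_vS_w. \tag{12}$$
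By (11), $C_{\beta_1}$ is meromorphic on $\mathcal D$, with poles only where $\beta_2(x)$ or $\beta_3(x)$ is an integer. A second choice of $\beta_2,\beta_3$ shows that there are no poles. Since $\Delta$ is entire, (12) extends all $S_v$ and $C_v$ holomorphically, and (6) holds on $\mathcal D$. Formulas (11) and (12) express $\Delta,S_v,C_v$ through the $b_\beta$, which proves equivariance. ∎

Roy's relations are obtained from (10) by elimination. They are therefore satisfied by $e^{\pm\lambda(\theta)}$, and so are proportional to (6).

## 4. Proof of Theorem B

We repeatedly use the following standard fact. If holomorphic functions converge locally uniformly off a hypersurface, then they converge locally uniformly everywhere, at the same rate. This follows from Cauchy's formula on small circles that avoid the hypersurface. So in proving convergence we may discard any hypersurface of values of $x$.

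Let $W'$ be the group generated by the reflections in roots orthogonal to $\Psi$. It has type $D_6$ if $|Z|=2$ and type $A_5$ if $|Z|=3$. It fixes $\xi$ and acts irreducibly on $\Psi^\perp$.

### Step 1. The coefficients converge

Replacing each large sine or cosine by its dominant exponential gives
$$b_\beta(x^T)=e^{\pi Th(\beta)}\big(b^*_\beta(x)+O(e^{-cT})\big),\qquad h(\beta)=|\beta(\xi)|-\tfrac12\sum_{\langle\delta,\beta\rangle=1}|\delta(\xi)|,$$
where $c>0$ and $b_\beta^*\not\equiv0$ is elementary.

Consider the group $W(A_5)\subseteq W'$ that fixes $e_5-e_6$ and $e_6-e_7$. Its orbits on the roots have representatives $e_0-e_1$, $\pm(e_k-e_0)$ and $e_k-e_l$, with $k,l\in\{5,6,7\}$. Their sizes are 30, 15 and 1. For $\beta=e_j-e_k$, the weights in the sum are $\omega_{jm}$ and $-\omega_{km}$ with $m\ne j,k$. Using $\xi_5+\xi_6+\xi_7=0$, we find
$$h(e_0-e_1)=h(\pm(e_k-e_0))=-\|\xi\|,\qquad h(e_k-e_l)=-\|\xi\|-2\min(|\xi_k|,|\xi_l|). \tag{13}$$
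So $e^{\pi T\|\xi\|}b_\beta(x^T)$ converges, and its limit $b_\beta^\infty$ vanishes identically exactly when $\beta\in\Psi$.

For any $\beta_1$ we can choose $\beta_2,\beta_3\notin\Psi$ in (11). Hence every $C_\beta(x^T)$ converges. The second formula in (11), applied to a root outside $\Psi$, shows that $e^{-2\pi T\|\xi\|}\Delta(x^T)$ has a limit $\Delta^\infty$. Now (12) proves the statement in (a) about $S_v$ and $C_v$. The limits satisfy (12) and $(C_v^\infty)^2=1+\Delta^\infty(S_v^\infty)^2$.

### Step 2. $S^\infty_{\lambda-\mu}\equiv0$ if and only if $\lambda\sim\mu$

The "if" part follows from Step 1. For the converse, take $\beta_1=e_0-e_1$, $\beta_2=e_1-e_2$ and $\beta_3=e_2-e_0$. Continuation around the hyperplane $x_0+x_3=\frac12$ changes the signs of $b^\infty_{\beta_1}$ and $b^\infty_{\beta_3}$ and fixes $b^\infty_{\beta_2}$. By (11), it changes the signs of $C^\infty_{\beta_1}$ and $C^\infty_{\beta_3}$.

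If both of these were constant, they would vanish, and (11) would force $b^\infty_{\beta_2}\equiv0$. So some $C_\beta^\infty$ is nonconstant. In particular $\Delta^\infty\not\equiv0$.

By (12), the map $v\mapsto C_v^\infty+\sqrt{\Delta^\infty}\,S_v^\infty$ is a character of $Q$. On a small open set write it as $e^{v(\theta^\infty)}$, with $\theta^\infty$ holomorphic. Then $C_v^\infty$ is constant exactly when $v(\theta^\infty)$ is constant.

Such $v$ are therefore the lattice points of the subspace they span. This subspace is proper, is $W'$-stable, and contains $\Psi$. By irreducibility it is the span of $\Psi$. If $S^\infty_{\lambda-\mu}\equiv0$, then $C^\infty_{\lambda-\mu}=\pm1$. So $\lambda-\mu$ lies in the span of $\Psi$, which means $\lambda\sim\mu$.

### Step 3. The functions converge

Put $\epsilon=\sum_k\operatorname{sgn}\xi_k\in\{0,\pm1\}$ and
$$\Xi_T=\prod_{k\in Z}\frac{\Gamma(t_k+iT\xi_k)}{\Gamma(1-t_k-iT\xi_k)},\qquad f^\infty(z)=z\,e^{i\pi\epsilon z}\prod_{l\notin Z}\frac{\Gamma(z+t_l)}{\Gamma(z+1-t_l)} .$$
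Let $f_T$ denote $f$ with parameters $x^T$. We claim that $I_{01}(x^T)/\Xi_T=I^\infty_{01}+O(1/T)$, where
$$I^\infty_{jk}=\frac1{2\pi i}\int\frac{\pi^2f^\infty(z)\,dz}{\sin\pi(t_j-z)\sin\pi(t_k-z)}\qquad(j,k\notin Z). \tag{14}$$

Let $x$ vary near a generic point. Choose a contour that, outside a compact set, is a vertical line with $\operatorname{Re}z>1+\max|\operatorname{Re}t_l|$. It is admissible for all large $T$. On its part with $|z|\le T^{1/3}$, Stirling's formula gives
$$f_T(z)/\Xi_T=f^\infty(z)\big(1+O((1+|z|)^2/T)\big).$$
On the rest, with $s=\operatorname{Im}z$, it gives $|f_T(z)/\Xi_T|\le|s|^{O(1)}e^{-\pi m_T(s)}$, where
$$m_T(s)=\tfrac12\sum_{k\in Z}\big(|s+T\xi_k|-|s-T\xi_k|\big).$$
Up to order and an overall sign, $(\xi_5,\xi_6,\xi_7)=(q,p,-p-q)$ with $p>0$ and $q\ge0$. For this vector $m_T$ is odd and
$$m_T(s)=\min(s,Tp)+\min(s,Tq)-\min(s,Tp+Tq)\in[0,s]\qquad(s\ge0). \tag{15}$$
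So $|m_T(s)|\le|s|$ in every case. The two sines in (1) contribute a factor $O(e^{-2\pi|s|})$. This proves the claim.

Put $\sigma=x_0+\dots+x_4$. The $T$-dependent factors of $\Xi_TK\prod_{l\ge2}(c_{0l}c_{1l})^{1/2}$ fall into groups indexed by $k\in Z$. The $k$-th group is
$$\frac{\Gamma(t_k)}{\Gamma(1-t_k)}\Big[c_{0k}c_{1k}\,\Gamma(\tfrac12+\sigma+x_k)\prod_{j\le4}\Gamma(\tfrac12-x_j-x_k)\Big]^{1/2},$$
with $x_k$ replaced by $x_k+iY$, where $Y=T\xi_k$. Apply
$$\Gamma(\tfrac12+u+iY)=\sqrt{2\pi}\,(iY)^u\,e^{-\pi|Y|/2+iY(\log|Y|-1)}\big(1+O(1/|Y|)\big).$$
The oscillating factors cancel because $2+\frac12-\frac52=0$. The exponent of $|Y|$ is
$$2x_k-\tfrac12+\tfrac12(\sigma+x_k)-\tfrac12(\sigma+5x_k)=-\tfrac12 .$$
So the group equals
$$\sqrt{2\pi^3}\;|Y|^{-1/2}e^{-\pi|Y|/2}\,e^{i\pi\operatorname{sgn}(Y)(x_2+x_3+x_4+x_k)/2}\big(1+O(1/T)\big).$$

By (3), $\rho(T)N_{01}(x^T)=N_{01}^\infty+O(1/T)$, and $N_{01}^\infty$ is a nonzero elementary multiple of $I_{01}^\infty$. The same holds for $N_{02}$. For any weight, (6) gives
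$$N_\lambda=\frac{S_{\lambda-\omega_{02}}N_{01}-S_{\lambda-\omega_{01}}N_{02}}{b_{e_1-e_2}}. \tag{16}$$
With Step 1 this proves (a), except for the assertion $N_\lambda^\infty\not\equiv0$.

### Step 4. $N^\infty_{01}$ and $N^\infty_{02}$ are linearly independent over the elementary functions

Assume $\operatorname{Re}t_l>0$ for $l\notin Z$, and integrate along the imaginary axis in (14). By the reflection formula, the integrand is a constant times the odd function $z\prod_{l\notin Z}\Gamma(t_l+z)\Gamma(t_l-z)$, multiplied by
$$P_{jk}(z)=e^{i\pi\epsilon z}\prod_{l\notin Z\cup\{j,k\}}\sin\pi(t_l-z).$$
Only the odd part of $P_{jk}$ contributes, and it is a combination of $\sin2\pi z$ and $\sin4\pi z$. So $I^\infty_{01}$ and $I^\infty_{02}$ are $\mathcal F$-linear combinations of
$$H_m=\int_0^\infty s\,\sinh(2\pi ms)\prod_{l\notin Z}\Gamma(t_l+is)\Gamma(t_l-is)\,ds,\qquad m=1,2 .$$

The matrix of coefficients is invertible. Otherwise, for generic $x$, a nontrivial combination $aP_{01}+a'P_{02}$ would be even. It vanishes at $t_3$ and $t_4$, hence also at $-t_3$ and $-t_4$. Then $a\sin\pi(t_2-z)+a'\sin\pi(t_1-z)$ vanishes at $-t_3$ and $-t_4$, which forces $a=a'=0$.

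It remains to show that $H_2/H_1$ is transcendental over $\mathcal F$.

*Growth of $H_2/H_1$.* Take $x$ real and replace it by $x+nv$, where $v=e_0+\dots+e_4-5e_7$. The integrands are positive, and
$$|\Gamma(t+n+inu)|^2=\Gamma(n)^2\exp\big(n\log(1+u^2)-2nu\arctan u+O(\log(n+nu))\big).$$
Therefore
$$\lim_{n\to\infty}\frac1n\log\frac{H_m(x+nv)}{\Gamma(n)^{10}}=\max_{u\ge0}\big(\pi\gamma u+5\log(1+u^2)-10u\arctan u\big)=10\log\sec\frac{\pi\gamma}{10}.$$
Here $\gamma=2m$ if $|Z|=3$. If $|Z|=2$, the extra factor $|\Gamma(t_5+is)|^2$ makes $\gamma=2m-1$. With $\varphi=(1+\sqrt5)/2$, we get
$$(H_2/H_1)(x+nv)=\varphi^{dn+o(n)},$$
where $d=20$ if $|Z|=3$ and $d=10$ if $|Z|=2$.

*Growth in $\mathcal F$.* Suppose that $\sum_jF_j\,(H_2/H_1)^j=0$, where the sum is nonempty and the $F_j\not\equiv0$ are polynomials in the generators of $\mathcal F$. Choose an integer $n_0>0$ such that every affine function occurring changes by an even integer under $x\mapsto x+n_0v$. Choose a generic real $x$, so that all the numbers $F_j(n):=F_j(x+nn_0v)$ are finite and nonzero.

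Each monomial gives a sequence $g(n)$ for which $g(n+1)/g(n)$ is a rational function asymptotic to $qn^a$, with $q\in\mathbb Q_{>0}$ and $a\in\mathbb Z$. Thus $|g(n)|=n!^aq^nn^{O(1)}$.

For large $n$, write $F_j(n)$ as a sum of a minimal number $r$ of such sequences. They are linearly independent, so their Casoratian divided by their product is a nonzero rational function of $n$. By Cramer's rule, each summand is a combination of $F_j(n),\dots,F_j(n+r-1)$ with coefficients rational in $n$. Hence there are $a_j\in\mathbb Z$ and $q_j\in\mathbb Q_{>0}$ with
$$\limsup_{n\to\infty}\big(|F_j(n)|/n!^{a_j}\big)^{1/n}=q_j .$$

No nonzero integer power of $\varphi$ is rational, so the numbers $q_j\varphi^{dn_0j}$ are distinct. Among the terms with largest $a_j$, one therefore dominates the whole sum along a subsequence. This is a contradiction.

### Step 5. Proof of (b) and (c)

By (16), the pair $(N^\infty_\lambda,N^\infty_\mu)$ is obtained from $(N^\infty_{01},N^\infty_{02})$ by a matrix with elementary entries. By the addition formulas, its determinant is $S^\infty_{\lambda-\mu}/b^\infty_{e_1-e_2}$. Steps 2 and 4 show that $N_\lambda^\infty$ and $N^\infty_\mu$ are linearly independent over the elementary functions whenever $\lambda\not\sim\mu$. This completes (a) and proves (b).

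Now let $\beta=\lambda-\mu\in\Psi$. By (12), relation (6) can be written as
$$S_{\nu-\mu}\,(N_\lambda-C_\beta N_\mu)=b_\beta\,(N_\nu-C_{\nu-\mu}N_\mu).$$
By (13), $e^{(\pi\|\xi\|+\kappa)T}b_\beta(x^T)\to b^*_\beta$. Since $C_\beta^2=1+\Delta b_\beta^2$, we have $C_\beta(x^T)=\varepsilon+O(e^{-2\kappa T})$ for a constant sign $\varepsilon$. Multiplying the relation by $e^{(\pi\|\xi\|+\kappa)T}\rho(T)$ gives the limit in (c). It is nonzero because $N^\infty_\nu$ and $N^\infty_\mu$ are independent.

### Step 6. Proof of (d)

The group $W'$ is transitive on the singleton classes. By Step 3, they give the translates of $I^\infty_{01}$. For $|Z|=2$, the proof of [GMS2, Proposition 7.2] evaluates this integral as a product of gamma factors times
$$J(b;c,d,1+a-e-f;\,b+c+d-a,1+a-e,1+a-f),$$
where $a,\dots,f$ are the parameters of $M_{01}$ given in §2. The group $W'$ corresponds to the group $W(D_6)$ that permutes the $J$ and $L$ functions [GMS2, Theorem 7.5].

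Next consider the class of $\omega_{06}$. We show that it gives an elementary multiple of
$$V_0^\infty=\pi\sum_{n\ge0}f^\infty(t_0+n).$$
Complex conjugation replaces $(x,\xi)$ by $(\bar x,-\xi)$, so we may assume $(\xi_5,\xi_6,\xi_7)=(q,p,-p-q)$ as in (15). By analyticity, we may take $x$ purely imaginary. Then (1) gives
$$(V_0-V_6)(x^T)=\frac{\pi}{2i}\int_{i\mathbb R}f_T(z)\big(\cot\pi(t_0-z)-\cot\pi(t_6+iTp-z)\big)\,dz .$$
On $z=is$ the bracket is bounded, and it is $O(e^{-2\pi|s|})$ for $s<0$. By (15) and Stirling's formula, the integrand divided by $\Xi_T$ is at most a constant times
$$(1+|s|)^{-3/2}\prod_{k\in Z}\big|(s/T)^2-\xi_k^2\big|^{-1/4}.$$
The range $|s|>\frac12T\min_{k\in Z}|\xi_k|$ contributes $O(T^{-1/2})$. Dominated convergence applies on the rest. Hence
$$\frac{(V_0-V_6)(x^T)}{\Xi_T}\longrightarrow\frac\pi{2i}\int_{i\mathbb R}f^\infty(z)\big(\cot\pi(t_0-z)+i\big)\,dz=V_0^\infty .$$
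For the last equality, close the contour to the right. Since $\epsilon\in\{0,1\}$, the integrand is $O(|z|^{-3/2})$ there, away from its poles. By (3) and Steps 1 and 3, $N_{06}^\infty$ is an elementary multiple of $V_0^\infty$.

If $|Z|=2$, then $V_0^\infty$ is an elementary multiple of a very-well-poised ${}_7F_6(1)$, hence of an $L$ function ([Ba, 7.5(3)], [GMS2, §2]). The group $W'$ is transitive on the twelve classes.

If $|Z|=3$, then $V_0^\infty$ is an elementary multiple of a very-well-poised ${}_6F_5(-1)$. By [Ba, 4.4(2)], it is an elementary multiple of
$${}_3F_2(1-t_1-t_2,\;t_0+t_3,\;t_0+t_4;\ 1+t_0-t_1,\;1+t_0-t_2;\ 1).$$
Up to gamma factors, this is Whipple's function $F_p(0)$ [Ba, §3.5], with parameters $r_j=\sigma/3-x_j$ for $j\le4$ and $r_5=-2\sigma/3$. The group $W'$ permutes $r_0,\dots,r_5$, so six classes give the six functions $F_p$. Since $N_{-\lambda}(x+iT\xi)=N_\lambda(-x-iT\xi)$, the opposite classes give the functions with all $r_j$ negated. These are the six functions $F_n$. ∎

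## 5. Proof of Corollary C

Let $G$ be the Gram matrix of the faces. Its diagonal entries are $1$ and its off-diagonal entries are $-\cos\pi\beta(x)$. Let $G_P$ be the principal minor of the three faces through a vertex $P$. If the edge $\beta$ joins $P$ and $P'$, the standard cofactor formula for edge lengths [Us] and Jacobi's identity give
$$\sinh^2\ell_\beta=-\det G\cdot\frac{\sin^2\pi\beta(x)}{G_PG_{P'}} . \tag{17}$$

The 32 weights orthogonal to $\alpha$ are the vectors $\frac12(\pm\beta\pm\beta'\pm\beta'')$, where $\beta,\beta',\beta''$ meet at a vertex. The twelve weights with $\langle\delta,\beta\rangle=1$ consist of four at $P$, four at $P'$, and the four vectors $\frac12(\beta\pm\bar\beta\pm\alpha)$, where $\bar\beta$ is the opposite edge. The product of $c_\delta$ over the four at $P$ is $-G_P/4$. The product of $c_\delta(x^T)^{1/2}$ over the last four is asymptotic to $g=\frac14e^{2\pi T-i\pi\alpha(x)}$.

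Define $R'$ by (4), using only the factors with $k\le5$, and let $\Delta'$ be its discriminant. The product of the factors with $k=6,7$ is asymptotic to $g$, so $\Delta(x^T)/g^2\to\Delta'$. For one choice of $\sqrt{\Delta^\infty}$ we therefore have, on all six edges,
$$\sqrt{\Delta^\infty}\,S^\infty_\beta=4\sqrt{\Delta'}\,\sin\pi\beta(x)\big/\sqrt{G_PG_{P'}} . \tag{18}$$

With $\tau=x_0+\dots+x_5$, expanding the product of sines gives
$$16R'(y)=(1-4y^2)\cos\pi\tau+2y\sum_{k\le5}\sin2\pi\eta_k+\sum_{j<k\le5}\cos\pi(\tau-2x_j-2x_k).$$
Expanding $\Delta'$ and $\det G$ into exponentials, we find that $256\Delta'$ and $-16\det G$ both equal
$$20+4\sum_{\delta\perp\alpha}e^{2\pi i\delta(x)}+2\sum_{\text{roots }\gamma\perp\alpha}e^{2\pi i\gamma(x)}-2\sum_{k\le5}\cos4\pi\eta_k .$$
So (17) and (18) give $\sqrt{\Delta^\infty}S^\infty_\beta=\sinh\ell_\beta$, and hence $C_\beta^\infty=\pm\cosh\ell_\beta$.

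The sign is $+$. Indeed, the admissible $x$ form a convex set with $0$ in its closure, and $C_\beta=1$ on the hyperplane $\beta(x)=0$, which contains $iT\alpha$. Also $C^\infty_\alpha=-1$. This follows from (11), because $b_{e_7-e_0}=b_{e_0-e_6}$ at $iT\alpha$.

The character $\chi(v)=C_v^\infty+\sqrt{\Delta^\infty}S_v^\infty$ thus has $\chi(\beta)=e^{\ell_\beta}$ and $\chi(\alpha)=-1$. Since $2v=\langle v,\alpha\rangle\alpha+\sum_\beta\langle v,\beta\rangle\beta$, we get $\chi(v)^2=(-1)^{\langle v,\alpha\rangle}e^{2\ell(v)}$. The corollary follows from $\sqrt{\Delta^\infty}S_v^\infty=\frac12(\chi(v)-\chi(v)^{-1})$. ∎

## 6. Proof of Theorem D

### Step 1. $T^2V_j(x^T)\to\frac\pi2\mathcal E_j$ for $j\le3$

Write $u=u_j$, and read the index of $u_l$ modulo 4. In $f$, pair $\Gamma(z+t_l)$ with $1/\Gamma(z+1-t_{l\pm4})$. At the $n$-th term of $V_j(x^T)$, the pair with $l=j+4$ equals $\Gamma(n+u)/n!$. Call the product of the remaining factors $g_T(n)$. Stirling's formula gives
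$$g_T(Tw)=T^{-2-u}g(w)\big(1+O(1/T)\big),\qquad g(w)=(w+i\xi_j)\prod_{l\ne j+4}(w+i\xi_j+i\xi_l)^{u_l-1}.$$
For small $c>0$, this is uniform on all the discs $|w-w_0|\le c(1+w_0)$ with $w_0\ge0$.

Let $\nabla g_T(n)=g_T(n)-g_T(n+1)$, and choose an integer $m\ge0$ with $\operatorname{Re}u+m>1$. By Cauchy's estimates, $T^{2+u+m}\nabla^mg_T(Tw)$ tends to $(-1)^mg^{(m)}(w)$ and is $O((1+w)^{-2-\operatorname{Re}u-m})$. Summing by parts $m$ times gives
$$\frac{V_j(x^T)}{\pi\Gamma(u)}=\sum_{n\ge0}\frac{(u)_n}{n!}g_T(n)=\sum_{n\ge0}\frac{(u+m)_n}{n!}\nabla^mg_T(n),$$
since the boundary terms are $O(n^{-2})$. After multiplication by $T^2$, the last sum is a Riemann sum in $w=n/T$, dominated by a multiple of $(1+w)^{-3}$. Its limit is
$$\frac{(-1)^m}{\Gamma(u+m)}\int_0^\infty w^{u+m-1}g^{(m)}(w)\,dw .$$
This is the analytic continuation of $\Gamma(u)^{-1}\int_0^\infty w^{u-1}g(w)\,dw$. The substitution $y=(w+i\xi_j)^2$ turns the latter into $\mathcal E_j/(2\Gamma(u))$, as required.

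### Step 2. The ratio of two different Euler integrals is transcendental over $\mathcal T$

Consider $\mathcal E_{jk}/\mathcal E_{lm}$ with $j\notin\{l,m\}$. The function $\mathcal E_j/\Gamma(u_j)$ is entire. At $u_j=0$ it equals $\prod_{n\ne j}(p_j-p_n)^{u_n-1}\ne0$. So the ratio has a pole along $u_j=0$.

It has no pole along $u_j=2n$ for any integer $n\ge1$. On that hyperplane $\mathcal E_{jk}$ is generically finite, and $\mathcal E_{lm}\not\equiv0$ because it has a pole at $u_l=0$.

A meromorphic function algebraic over $\mathcal T$ has only finitely many translates under multiples of $2(e_j-e_k)$. It is therefore invariant under one such multiple. This is incompatible with the poles just described.

### Step 3. The coefficients and the relations

The function $D_v=\prod_{j<k}c_{jk}^{\langle\omega_{jk},v\rangle/2}$ is multiplicative in $v\in Q$, and $D_\beta b_\beta\in\mathcal T$. By (11) and (12), $\Delta$, $D_vC_v$ and $D_vS_v$ all lie in $\mathcal T$. For $v\ne0$ we have $S_v\not\equiv0$, because $\theta=\sqrt2\pi x+O(|x|^2)$. Taking dominant exponentials, we obtain, off a hypersurface,
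$$S_v(x^T)=e^{a_vT}\big(S^*_v(x)+o(1)\big),$$
with $a_v$ real and $S_v^*\not\equiv0$ algebraic over $\mathcal T$.

By (3) and Step 1, the assertion of the theorem about $N_{jk}$ holds for $j<k\le3$. For an arbitrary weight use (16). If its two terms have the same exponential order, their leading parts cannot cancel, by Step 2. So every $N_\lambda/K$ has a nonzero rescaled limit of the stated form. Convergence extends across the excluded hypersurfaces as in §4.

After division by $K$, each term of (6) is now asymptotic to $T^{-2}e^{aT}$ times a nonzero function, for some real $a$. Rescale by the largest of the three orders. The surviving terms sum to zero, so there are at least two of them.

For three of the weights $\omega_{jk}$ with $j<k\le3$, Step 2 excludes a two-term relation. It also shows that the three-term relation with coefficients algebraic over $\mathcal T$ is unique up to a factor. The limit is therefore Kummer's formula. ∎
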